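\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\DeclareMathOperator{\cost}{cost}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rK}{\mathbb{K}}
\newcommand{\tO}{\widetilde{O}}

\title{The critical window for local minimum spanning tree search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of $K_n$ independent Uniform$[0,1]$ weights, and fix a connected spanning subgraph with $m$ edges. A local improvement replaces a connected induced subgraph of weight at most $\rho$ by the minimum spanning tree (MST) on its vertices. Addario-Berry, Barrett and Corsini proved that the least $\rho$ for which local improvements can reach the MST of $K_n$ tends to $1$ in probability, and asked for its fluctuations. We show that for every starting graph this value is $1+\frac{1}{2n}\log(m/n)+O_{\PP}(1/n)$, and that $1/n$ is the true order of the fluctuations. When $m/n\to\infty$ we give a formula which is exact with high probability, and deduce a Gumbel limit law.
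\end{abstract}
\maketitle

\section{Introduction}

A local search procedure improves a candidate solution by changing a small part of it at a time. For random inputs, much of the literature concerns the time needed to reach a local optimum; see \cite{ABPW} for the case of max-cut. One may also ask how large the changes must be allowed to be before the global optimum becomes reachable. For minimum spanning trees, exchanges of single edges suffice, and randomized search by such exchanges is analyzed in \cite{NW}. However, an exchange may involve two edges which are far apart in the current tree.

Addario-Berry, Barrett and Corsini \cite{ABC} studied a search in which each step re-optimizes a connected piece of the current graph, of weight at most $\rho$. On the complete graph with Uniform$[0,1]$ weights, they showed that the threshold for reaching the MST is $1+o_{\PP}(1)$ from any fixed starting graph. Their theorem gives no rate. In \cite[Section 4.2]{ABC} they ask for the asymptotic behaviour of the error term, and whether it has a non-trivial limit law after rescaling. We know of no later progress on these questions.

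In this paper we find the location and the width of the critical window for every starting graph. Both depend only on the numbers of vertices and edges. If the average degree tends to infinity, however slowly, then the only obstruction is a single heavy edge with no very light edge next to it, and we obtain the limit law.

\subsection{Detailed statement of the results}

Let $\rK_n$ be the complete graph on $[n]$ with independent Uniform$[0,1]$ weights $X_e$. We call its edges \emph{pairs}, to distinguish them from the edges of its subgraphs. For $S\subset[n]$, let $M(S)$ be the MST of $\rK_n[S]$. Let $G$ be a graph on $[n]$ with $G[S]$ connected. The \emph{step} on $S$ replaces $G[S]$ by $M(S)$, and its \emph{weight} is the total weight of $G[S]$. As in \cite{ABC}, $\cost(\rK_n,H)$ is the least $\rho$ such that steps of weight at most $\rho$ can transform $H$ into $M([n])$.

Throughout, $H=H_n$ is a deterministic connected graph on $[n]$ with $m=m_n$ edges. For a pair $e$, let $\mu_e$ be the least weight of a pair sharing exactly one vertex with $e$, and set
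\[
\Lambda_n=\max_{e\in E(H_n)}(X_e+\mu_e).
\]

\begin{thm}\label{thm:main}
For any such sequence $(H_n)$, let
\[
\xi_n=2n\big(\cost(\rK_n,H_n)-1\big)-\log\frac{m_n}{2n}.
\]
\begin{itemize}
\item[(a)] The sequence $(\xi_n)$ is tight, and each of its subsequential limit laws has unbounded support.
\item[(b)] If $m_n/n\to\infty$, then $\cost(\rK_n,H_n)=\Lambda_n$ with high probability, and $\PP(\xi_n\le y)\to\exp(-e^{-y})$ for all $y\in\mathbb{R}$.
\end{itemize}
\end{thm}

For example, the cost is $1+O_{\PP}(1/n)$ when $H_n$ is a tree. When $H_n=K_n$ it is $1+(\log(n/4)+\xi)/(2n)$, with $\xi$ asymptotically Gumbel.

\subsection{Overview of the proof}

We begin with the lower bound, which is short.

\medskip\noindent\emph{Lower bound.}
With high probability $\Lambda_n\ge 3/4$, while every $\mu_e$ and every weight in $M([n])$ is less than $1/4$. The edge $e$ attaining $\Lambda_n$ is then not in $M([n])$, so some step deletes it. That step replaces a connected graph which contains $e$ and has at least three vertices. Hence, with high probability,
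\begin{equation}\label{eq:lower}
\cost(\rK_n,H_n)\ge\Lambda_n .
\end{equation}

\medskip\noindent\emph{Upper bound.}
Call a sequence $x=x_n$ \emph{admissible} if $0\le x\le\log n$ and $me^{-2x}=O(n)$. Most of the paper is devoted to the first of the next two propositions.

\begin{prop}\label{prop:upper}
For every $\gamma>0$ there is $x_*$ such that, for all admissible $x\ge x_*$,
\[
\limsup_{n\to\infty}\PP\big(\cost(\rK_n,H_n)>\max\{1+x/n,\Lambda_n\}\big)\le\gamma .
\]
\end{prop}

\begin{prop}\label{prop:law}
If $m/n\to\infty$, then $2n(\Lambda_n-1)-\log(m/2n)$ converges in distribution to the standard Gumbel law. If $m=O(n)$, then $n(\Lambda_n-1)$ is tight, and $\liminf_n\PP(\Lambda_n>1+x/n)>0$ for every fixed $x$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $m/n\to\infty$, and take $x=\frac12\log(m/2n)-A$ with $A$ fixed. Then $x\to\infty$, so \eqref{eq:lower} and the two propositions give
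\[
\limsup_n\PP\big(\cost(\rK_n,H_n)\neq\Lambda_n\big)\le\lim_n\PP(\Lambda_n<1+x/n)=\exp(-e^{2A}).
\]
Letting $A\to\infty$ proves (b). For (a), by passing to subsequences we may now assume $m=O(n)$. Constant sequences $x$ are then admissible, and (a) follows from the same three results.
\end{proof}

As in \cite{ABC}, we build the MST on a small set and then ``eat'' the other vertices one at a time. Two difficulties appear when $\rho$ is this close to $1$.

First, a tree on $k$ vertices fails to cross a given edge with probability about $1/k$, which is not summable. In Section~\ref{sec:eating} we show that, on an induced path, the freedom to grow in either direction overcomes this. A tree built on a longest branch of a breadth-first search tree is then large enough to reach a positive fraction of all vertices.

Second, $H$ may contain edges which are too heavy to remove yet, and which forbid every step containing both of their ends. If $H$ is not too dense, we postpone one end of each such edge and route the growth around it (Section~\ref{sec:sparse}). If $H$ is very dense, we convert its surplus edges into light ones (Section~\ref{sec:dense}).

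Section~\ref{sec:upper} combines these tools to prove Proposition~\ref{prop:upper}, and Section~\ref{sec:conclusion} lists some open questions. Proposition~\ref{prop:law} is proved in Appendix~\ref{app:law}.

\section{Eating with steps of weight at most one}\label{sec:eating}

We write $G$ for the current graph. The following properties of minimum spanning trees are standard.

\begin{fact}\label{fact:steps}
A step on $S\subset U$ deletes no edge of $M(U)$, and it turns trees into trees. It creates no edge heavier than the heaviest edge of $G[S]$. For every $s$, vertices joined by a path of edges of weight at most $s$ remain so joined.
\end{fact}

We generate the weights from independent Uniform$[0,1]$ variables $Y_e,Z_e$ by setting
\[
X_e=Y_e\ \text{ if }Y_e\le 1/2,\qquad X_e=1-Z_e/2\ \text{ otherwise.}
\]
Decisions based on $Z$ then reveal nothing about small weights. We will sometimes condition so that each $Z_e$ is uniform on an interval $[a_e,1]$ with $a_e\le1/2$. This preserves independence and the bound $\PP(Z_e\le z)\le z$, which is all that Lemma~\ref{lem:regular} and the estimates \eqref{eq:F} and \eqref{eq:F'} below require of $Z$.

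Say that $U$ is \emph{solved} if steps inside $U$ of weight at most $1$ can turn $H[U]$ into $M(U)$, and $M(U)$ has no edge heavier than $3/4$. We use two results from \cite{ABC}.
\begin{itemize}
\item[(A)] \cite[Theorem 2.3]{ABC} For large $j$, with probability at least $1-4j^{-\log j}$, every path of $M([j])$ has weight less than $7j^{-1/10}\log^4j$.
\item[(B)] Given that $Z_e\ge1/2$ for all pairs inside $U$, the probability that $U$ is solved tends to $1$ as $|U|\to\infty$, uniformly over connected graphs $H[U]$.
\end{itemize}
Statement (B) is a case of \cite[Theorem 4.1]{ABC}. That theorem says that if the weights have a density which is continuous and positive at $0$, and their support has supremum $\rho^*<\infty$, then the cost tends to $\rho^*$ in probability. Here $\rho^*=3/4$.

\subsection{Collapsing small sets}

Fix the constants
\[
\eta=10^{-5},\quad \zeta=\eta/5,\quad \alpha=\zeta/10,\quad \delta=\alpha/10,\quad \beta=\delta^2/10,\quad L=\lceil100/\alpha\rceil,\quad r=\lceil40/\beta\rceil .
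\]
We work at a large \emph{scale} $k$, and $\tO$ hides powers of $\log k$. Put
\[
\tau=k^{-1}\log^2k,\qquad \kappa=k^{-1}\log^3k,\qquad t=k^{-1+2\alpha}.
\]
A pair $e$ is \emph{light} if $X_e\le2\tau$, \emph{critical} if $Z_e\le\kappa$, and \emph{blocking} if $X_e>1-\kappa/2$. Blocking pairs are critical. The ends of a light pair are \emph{light neighbours}, whether or not the pair is an edge of $G$. A set $U$ is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] The edges of $M(U)$ have weight at most $\tau$, and its paths have at most $k^{0.96}$ edges.
\item[(R2)] Each vertex lies in at most $\log^4k$ light or critical pairs inside $U$.
\item[(R3)] There are no distinct $z,q_1,\dots,q_L\in U$ with every $q_iq_{i+1}$ light and every $X_{zq_i}>1-k^{-\alpha/2}$.
\end{itemize}
Note that (R1) depends only on $Y$, while (R2) and (R3) pass to subsets.

\begin{lemma}\label{lem:regular}
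For a fixed set $U$, properties (R2) and (R3) fail with probability $O(k^{-20})$ if $|U|=O(k)$. The same is true of (R1) if $k/2\le|U|\le3k$.
\end{lemma}

\begin{proof}
For (R2) use the Chernoff bound. The expected number of violations of (R3) is $\tO(k^{2-\alpha L/2})$. Finally, outside an event of probability $O(k^{-20})$, the pairs of weight at most $\tau$ connect $U$, the conclusion of (A) holds, and at most $9k^{0.955}$ pairs have weight below $k^{-1.045}$. A path with $k^{0.96}$ edges then has weight at least $k^{-0.085}/2$, so it is not in $M(U)$.
\end{proof}

The next lemma sharpens the shortest-chord argument of \cite[Lemma 2.9]{ABC}. It allows edges whose distance from $1$ is comparable to a few light weights, rather than to the weight of a long path.

\begin{lemma}\label{lem:collapse}
Let $S$ satisfy (R3), with $|S|\le k^{1-2\alpha/3}$, and let $G[S]$ be connected with no blocking edge. Suppose that either
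\begin{itemize}
\item[(i)] the light edges of $G[S]$ connect $S$; or
\item[(ii)] the light edges of $G[S\setminus\{z\}]$ connect $S\setminus\{z\}$, where $z$ has degree one in $G[S]$ or has a light neighbour in $S$.
\end{itemize}
Then steps inside $S$ of weight at most $1$ can replace $G[S]$ by $M(S)$.
\end{lemma}

We call this operation \emph{collapsing} $S$.

\begin{proof}
Let $G'$ have least weight among the graphs on $S$ reachable by such steps. It has no blocking edge, and each of its connected induced subgraphs of weight at most $1$ is the MST of its vertex set.

Let $q_0\dots q_j$ be an induced path of light edges in $G'$. Let $z$ be a further vertex, adjacent to $q_0$ and to no other $q_i$, except possibly to $q_j$ by a light edge. We claim that $\{z,q_0,\dots,q_j\}$ induces weight at most $1$. This is clear if $j\le L$. It is also clear if $X_{zq_0}\le1-k^{-\alpha/2}$, because $2\tau|S|\le k^{-\alpha/2}$. In the remaining case, $zq_0\dots q_L$ is an induced path of weight at most $1$, and hence an MST. Then $X_{zq_i}>X_{zq_0}$ for $1\le i\le L$, contrary to (R3).

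In case (i), $G'$ has a light spanning tree $T$. If $G'\ne T$, choose an edge outside $T$ whose ends are closest in $T$. It closes an induced cycle, which has weight at most $1$ by the claim. This is impossible, so $G'=T$. As $T$ has weight at most $1$, it equals $M(S)$.

In case (ii), collapse $S\setminus\{z\}$ before choosing $G'$. If $z$ has a light edge in $G'$, we conclude as in (i). Otherwise the same argument gives $G'[S\setminus\{z\}]=M(S\setminus\{z\})$. Let $zq$ be the lightest pair at $z$ inside $S$. Applying the claim to the path to $q$ from the nearest neighbour of $z$ shows that $zq\in G'$. So $z$ has no light neighbour in $S$. It therefore started with degree one, and $G'$ is a tree. Thus $G'=M(S\setminus\{z\})+zq=M(S)$.
\end{proof}

\begin{cor}[Eating a vertex]\label{cor:eat}
Let $C$ and $C\cup\{v\}$ be regular, with $G[C]=M(C)$. Suppose $v$ has at least one edge to $C$, and no blocking edge to $C$. Then steps inside $C\cup\{v\}$ of weight at most $1$ can produce $M(C\cup\{v\})$.
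\end{cor}

\begin{proof}
Take the smallest subtree of $M(C)$ containing one $G$-neighbour and all light neighbours of $v$ in $C$. It has $\tO(k^{0.96})$ vertices. Collapse it together with $v$. Now $G$ contains $M(C\cup\{v\})$. Remove each other edge inside $C\cup\{v\}$ by collapsing the path of this tree between its ends.
\end{proof}

\subsection{MST sequences for the path}

\begin{prop}\label{prop:path}
There is $k_0$ such that, for all large $h$, a set inducing a path on $k_03^h$ vertices in $H$ is solved with probability at least $1/500$.
\end{prop}

\begin{proof}
Divide the path into thirds repeatedly, down to intervals of $k_0$ vertices. Let $I$ be one of the intervals, with $3k$ vertices, and let $J$ be one of its thirds. We grow $J$ to $I$ vertex by vertex, finishing one third before starting the other. There are two possible orders if $J$ is the middle third, and one otherwise.

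Consider adding $v$ next to the end $u$ of the current interval $C$, and let $uw$ be the lightest pair from $u$ to $C$. Call the addition \emph{feasible} if $uv$ is not blocking, or if $u\notin J$, $X_{uv}+X_{uw}\le1$, and $vw$ is not blocking. When $uv$ is blocking, the step on $\{u,v,w\}$ then replaces it by $vw$. So Corollary~\ref{cor:eat} performs any feasible addition between regular intervals. Let $E(J,I)$ be the event that, in some order, all additions are feasible. It depends only on pairs inside $I$ which are not inside $J$.

With probability $1-O(\kappa+k\kappa^2)$, no addition has $uv$ critical together with either $u\in J$ or $vw$ critical. In that case it suffices that each addition with $u\notin J$ satisfies
\[
X_{uv}+\min\{X_{uw'}:w'\in C\setminus\{u\},\ uw'\notin E(H)\}\le1 .
\]
For a given order these events are independent, with probabilities $(|C|-2)/(|C|-1)$. So they hold throughout the first added third with probability $1/2+o(1)$, and throughout the second with probability $2/3+o(1)$. Hence $\PP(E(J,I))\ge1/3-o(1)$ when $J$ is an outer third.

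For the middle third, let $R_1\subset R_2$ be the events that the inequalities hold on the right third when it is added first or second, respectively. Define $L_1\subset L_2$ in the same way on the left. Then $R_1$ is independent of $L_2$, and $L_1$ is independent of $(R_1,R_2)$. Therefore
\[
\PP(E(J,I))\ge\PP(R_1\cap L_2)+\PP\big(L_1\cap(R_2\setminus R_1)\big)-o(1)=\tfrac13+\tfrac1{12}-o(1).
\]
The three probabilities thus sum to at least $13/12-o(1)$. Choose $k_0$ so that, for every $k=k_03^i$, each is at least $1/4$ and their sum $s_i$ is at least $1.05$.

We finish with the second moment method for percolation on trees, as in \cite{Lyons}. Consider chains $J_0\subset\dots\subset J_h$ of our intervals with $|J_i|=k_03^i$. Let $Q$ count the chains for which $Z_e\ge1/2$ inside $J_0$, the set $J_0$ is solved, and every $E(J_i,J_{i+1})$ occurs. Then $\EE Q$ is a positive constant times $\prod_{i<h}s_i$, so it tends to infinity. If two chains last differ at level $i$, then dropping their two events $E(J_i,J_{i+1})$ leaves independent events. Hence
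\[
\EE Q^2\le\EE Q+6(\EE Q)^2\sum_{i<h}s_i^{-2}\prod_{i<j<h}s_j^{-1}\le\EE Q+120(\EE Q)^2 .
\]

Let $Q'\le Q$ count those chains for which, in addition, all intervals between $J_i$ and $J_{i+1}$ are regular at scale $k_03^i$, for every $i$. Fix a chain and condition on $Z_e\ge1/2$ inside $J_0$. Regularity at level $i$ is independent of the events at higher levels. By (B), the requirements in the definition of $Q$ up to level $i$ have probability at least $4^{-i-1}/2$. So Lemma~\ref{lem:regular} gives
\[
\EE[Q-Q']\le\EE Q\sum_{i\ge0}O\big(4^i(k_03^i)^{-18}\big)\le\EE Q/2
\]
for large $k_0$. The path is solved if $Q'>0$, and $\PP(Q'>0)\ge(\EE Q')^2/\EE Q^2\ge1/500$.
\end{proof}

\section{Eating with deferred vertices}\label{sec:sparse}

Fix a rooted tree $R\subset H$. We call its edges \emph{parent edges}, and the other edges of $H$ \emph{chords}. An \emph{ordering} is a list $v_1,\dots,v_N$ of vertices of $R$ in which $v_1$ is the root and every other vertex follows its parent. It may depend on $(Z_e,e\in E(R))$. Write $U_j=\{v_1,\dots,v_j\}$.

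Fix a starting size $k_*$. For $k=k_*,2k_*,4k_*,\dots$ with $k<N$, \emph{stage $k$} treats the set $U=U_{\min(2k,N)}$ at scale $k$. The vertices of $U\setminus U_k$ are \emph{new}. When estimating probabilities for stage $k$, we assume that $U$ lies in a deterministic set of $O(k)$ vertices, and we use only the law of the variables inside that set. For $\rho\in[1,5/4]$ put
\[
\sigma_k=\EE\sum_e\exp\Big(-\frac k3\Big(\rho-1+\frac{Z_e}2\Big)\Big),
\]
where the sum is over the parent edges of the new vertices.

\begin{prop}\label{prop:sparse}
Let $k_*$ be large, and suppose that $H[U]$ has at most $|U|^{2-\zeta}$ edges at each stage. There are events $F_k$, each determined by the ordering of $U$ and the variables inside $U$, with
\begin{equation}\label{eq:F}
\PP(F_k)\le k^{-\beta/3}+\sigma_k ,
\end{equation}
such that the following hold whenever $U_{k_*}$ is solved and no $F_k$ occurs.
\begin{itemize}
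\item[(a)] Steps inside $U_N$ of weight at most $\rho$ lead to a graph in which $U_N$ is connected by edges of weight at most $3/4$, and all edges not in $H$ have weight at most $3/4$.
\item[(b)] Suppose $N=n$ and $\rho=1+x/n$ with $x$ admissible. Then, outside a further event of probability $o(1)$, we have $\cost(\rK_n,H)\le\max\{\rho,\Lambda_n\}$.
\end{itemize}
\end{prop}

We first fix a schedule using only $Z$. We then list the properties of $Y$ that we need, and finally describe the steps. The event $F_k$ is that one of (S1)--(S4) or (T1)--(T8) below fails in stage $k$.

\subsection{The schedule}

We maintain a \emph{core} $C$, initially $U_{k_*}$. In stage $k$ we examine, in order, each vertex of $U$ outside the core.

When a new vertex $v$ with parent $y$ is examined, we declare it \emph{relayed} in two cases: if it has no non-critical $H$-edge to the core, or if $y\notin C$ and $yv$ is critical. The parent edges of relayed vertices are \emph{dead}, and all other edges of $H$ are \emph{live}. A relayed vertex is \emph{ordinary} if it has no $H$-edge to the core and its parent edge is not critical. Otherwise it is \emph{rare}.

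Any examined vertex, new or not, is \emph{deferred} if it has a live critical edge to the core, and joins the core if not. In particular, an ordinary vertex joins the core, and its parent was deferred earlier in the same stage.

For an examined vertex $y\notin C$, let $d(y)$ be its current number of live edges to the core. This number never decreases. Call $y$ \emph{poor} if $d(y)\le k^\delta$, and \emph{rich} otherwise. With probability $1-\tO(k^{-\beta/2})$, the following hold in stage $k$.
\begin{itemize}
\item[(S1)] At most $k^{1-\zeta/2}$ edges of $H[U]$ have $Z_e\le2\kappa$.
\item[(S2)] At most $k^{\beta/2}$ new vertices are rare.
\item[(S3)] At most $k^{2\delta}$ vertices are deferred while poor.
\item[(S4)] The vertices $y$ deferred with $d(y)\le\sqrt k$ have at most $k^{0.6}$ new children in total, and none of these children has a critical parent edge.
\end{itemize}

All four follow from Markov's inequality. The expected number of vertices of $U$ with a critical parent edge is $\tO(1)$, and so is the expected number of their children in $U$. The expected number of those children whose own parent edge is critical is $\tO(1/k)$. Now condition on the values of $Z$ on $R$. The chords contribute $\tO(k^{1-\zeta})$ to the expectation in (S1).

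While $y$ stays outside the core, the evolution of the core does not involve the chords at $y$. So a new vertex with a non-critical parent edge is rare with probability at most $\kappa$, which gives (S2). Also, a live edge from $y\notin C$ to a child in the core is never critical. Hence, if the parent edge of $y$ is not critical, $y$ is deferred with $d(y)\le d$ with probability at most $d\kappa$. This gives (S3) and (S4).

By (S1), at most $k^{1-\zeta/2}$ vertices are deferred in this stage, and at most that many in the previous one. So every core in stage $k$ has at least $k/2$ vertices.

\subsection{Properties of the light pairs}

Let $C$ be a regular core and write $M=M(C)$. Its degrees are at most $\log^4k$. By repeatedly cutting off pendant subtrees, partition $M$ into subtrees with between $k^{1-\beta}$ and $\tO(k^{1-\beta})$ vertices, called \emph{large cells}. Partition each of these into \emph{small cells}, which are subtrees with between $k^{1-\alpha}$ and $\tO(k^{1-\alpha})$ vertices. Make all choices using the weights of $M$, and not its labels.

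For $y\in U\setminus C$, an \emph{obstacle} of $y$ is a vertex $q\in C$ with $yq$ light or critical. A \emph{window neighbour} of $y$ is a vertex $q\in C$ with $\tau<X_{yq}\le2\tau$. If $y$ is rich, let $N(y)$ be its set of obstacles. If $y$ is poor, let $N(y)$ also include each $q\in C$ for which $yq$ is live, or was a light pair inside the set treated at an earlier stage. For $y\in C$ put $N(y)=\emptyset$. A subset of $C$ is \emph{scattered} if no two of its elements are adjacent in $M$ or share a small cell, and none lies on the $M$-path between two others.

We require the following for every core $C$ in the stage and all distinct $y,v\in U\setminus C$. Conditions involving $d(y)$ or $N(y)$ apply once $y$ has been examined.
\begin{itemize}
\item[(T1)] $U$ satisfies (R2) and (R3), $C$ is regular, and $|N(y)|\le2k^\delta$.
\item[(T2)] Every vertex of $U$ lies in at most $4kt$ pairs of weight at most $t$ inside $U$, and has such a pair to every small cell. The vertex $y$ has more than $r$ window neighbours.
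\item[(T3)] At most $r$ obstacles of $y$ share a large cell with another obstacle of $y$.
\item[(T4)] If $y$ is rich, it has at least $d(y)k^{-2\beta}$ live edges to each large cell. It has at most $d(y)k^{\beta-\delta}$ live edges to each small cell, and to each $M$-path from an obstacle of $y$ to an obstacle of $v$.
\item[(T5)] If $d(y)>\sqrt k$, then at least $d(y)/20$ live edges $yq$ with $q\in C$ satisfy $X_{qv}\le1/4<X_{yq}\le1/2$.
\end{itemize}
We also require the following at particular times. A deferred vertex is \emph{called} when it is examined, and whenever one of its rare children is first examined.
\begin{itemize}
\item[(T6)] When a poor vertex $y$ is called, $N(y)$ is scattered and no live edge from $y$ to $C$ is light. The children counted in (S4) have parent edges of weight greater than $t$.
\item[(T7)] When a new rare vertex $v$ with parent $y$ is examined, $N(v)\cup N(y)$ is scattered and $X_{yv}>t$. If $y\notin C$, then the obstacles of $y$ lie in distinct large cells, $N(v)$ contains no light neighbour of $y$, and $N(y)$ contains no light neighbour of $v$.
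\item[(T8)] In (T7), if $yv$ is blocking then $X_{yv}+\min_{q\in C\setminus\{y\}}X_{yq}\le\rho$.
\end{itemize}

Property (T1) follows from Lemma~\ref{lem:regular} and the Chernoff bound. For the others, condition on $Z$, which fixes the schedule. The key fact is \emph{exchangeability}: given the unlabelled weighted tree $M$ and all pairs not inside $C$, the labelling of $M$ by $C$ is uniformly random. So two given vertices share a large cell with probability $\tO(k^{-\beta})$, and a given set of $s$ vertices fails to be scattered with probability $\tO(s^3k^{-\alpha})$.

Chernoff bounds give (T5) and (T2). For the statement about small cells, first reveal the pairs of weight at most $\tau$, which determine the cells. Hypergeometric tail bounds give (T4). For (T3), place the obstacles one at a time. Failure requires at least $r/2$ of them to land in an occupied cell, which has probability $\tO(k^{-\beta r/2})$. A union bound shows that (T1)--(T5) fail with probability $O(k^{-10})$.

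There are $O(k^{2\delta})$ calls of poor vertices, so (T6) fails with probability $\tO(k^{5\delta-\alpha}+k^{0.6}t)$. By (S2), property (T7) fails with probability $\tO(k^{-\beta/2})$. Finally, (T8) fails for a given parent edge $e=yv$ only if $Y_{yq}>\rho-1+Z_e/2$ for all $q\in C\setminus\{y\}$, which contributes at most $\sigma_k$ in total. This proves \eqref{eq:F}.

\subsection{Proof of Proposition~\ref{prop:sparse}(a)}

Start by replacing $H[U_{k_*}]$ by $M(U_{k_*})$. A \emph{link} of $y\notin C$ is a non-blocking edge of $G$ from $y$ to $C$, of weight greater than $\tau$, which is live or went to a window neighbour at some stage so far. If $y$ is poor, its links end in $N(y)$. Since $\tau$ and $\kappa$ decrease with $k$, links remain links at later stages. We follow the schedule and maintain three invariants.
\begin{itemize}
\item[(I1)] $G[C]=M(C)$.
\item[(I2)] Every deferred vertex has a link.
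\item[(I3)] At most $d(y)k^{-\delta^2/4}$ live edges from a rich vertex $y$ to $C$ have been deleted.
\end{itemize}
For a rich vertex, (I2) follows from (I3) and (R2). A new vertex which is deferred while poor, and is not relayed, has a link by (T6). Rare vertices are given links below.

\medskip\noindent\emph{Anchoring.}
When $y$ is called, we first give it a light edge to a vertex $q\in C$, its \emph{anchor}, whose small cell contains no other obstacle of $y$.

If $y$ is rich, let $q$ be the lightest of its light neighbours which share their large cell with no other obstacle. It exists by (T2) and (T3). By (T4) and (I3), some live edge from $y$ to this large cell survives. Take the one ending nearest to $q$, and collapse $y$ together with the $M$-path from that end to $q$.

If $y$ is poor and has a light link, use its end as the anchor. Otherwise, collapse $y$ together with the $M$-path from the end of a link to a window neighbour $q$. By (T6), the interior of this path avoids $N(y)$. In either case the anchoring edge is itself a link.

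In these collapses no edge is blocking, and $yq$ is the only light pair from $y$ to the path. So the result is the path together with $yq$, and $M$ is unchanged.

\medskip\noindent\emph{Ordinary children.}
As soon as $y$ has been deferred and anchored at $q$, we give each of its ordinary new children $v$ an edge to the core. At this time $v$ has no such edge.

If $X_{yv}>t$, let $q'$ be the vertex nearest to $q$ in its small cell with $X_{vq'}\le t$. Collapse $\{y,v\}$ together with the $M$-path from $q$ to $q'$. The result is this path together with $yq$ and $vq'$.

If $X_{yv}\le t$, then $d(y)>\sqrt k$ by (T6). By (T5) and (I3), there is a surviving live edge $yq'$ with $X_{q'v}\le1/4<X_{yq'}\le1/2$. The step on $\{q',y,v\}$ replaces $yq'$ by $vq'$.

\medskip\noindent\emph{Rare vertices.}
Suppose a new rare vertex $v$ with parent $y$ is examined. If $y\notin C$, anchor it at $q$. If $y\in C$, let $yq$ be the lightest pair from $y$ to $C$, which is an edge of $M$. In the latter case all edges from $v$ to $C$ are critical, and in particular $y\in N(v)$. Let $q'$ be a window neighbour of $v$, and let $P$ be the $M$-path from $q$ to $q'$. By (T7), $P$ meets $N(v)$ only in $q'$ and possibly $y$, and it meets $N(y)$ at most in $q$.

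If $yv$ is blocking, we remove it as follows. The edge $yq$ is the lightest pair from $y$ to $C$: for $y\notin C$, this holds because $y$ is rich by (S4) and its obstacles lie in distinct large cells. If $vq\in G$, which forces $y\notin C$, delete this edge by collapsing $P\cup\{v\}$. The step on $\{v,y,q\}$ now has weight at most $\rho$ by (T8), and it replaces $yv$ by the non-blocking edge $vq$.

In all cases, finish by collapsing $P\cup\{y,v\}$. This preserves $M$ and $yq$, leaves $yv$ absent, and gives $v$ the link $vq'$.

\medskip\noindent\emph{Joining the core.}
A vertex scheduled to join the core now has an edge to it. Its live edges to the core are not critical, and its dead edges to the core are deleted or have weight at most $1/2$. So Corollary~\ref{cor:eat} applies and maintains (I1).

\medskip
It remains to check (I3). In one stage, $y$ loses at most one live edge while poor, namely at its first anchoring. While it is rich, (S2), (T2) and (T4) bound its losses by
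\[
(k^{\beta/2}+3)(1+dk^{\beta-\delta})+4kt\,\mathbf 1_{\{d>\sqrt k\}}\le dk^{-\delta/2}\le d^{1-\delta/3},
\]
where $d\le 2k$ is the current value of $d(y)$. Since $d(y)$ never decreases, the total loss over all stages so far is at most $(1+\log_2k)(1+d^{1-\delta/3})$. For $d>k^\delta$ this is at most $dk^{-\delta^2/4}$.

At the end, every deferred vertex has been anchored in the last stage. Each edge not in $H$ lies in the MST of the core or was light when created. Together with Fact~\ref{fact:steps}, this proves (a). \qed

\subsection{Proof of Proposition~\ref{prop:sparse}(b)}

If there is no stage, there is nothing to prove. Otherwise keep the scale $k\ge n/2$ of the last stage, and put $\rho'=\max\{\rho,\Lambda_n\}$. We add the remaining deferred vertices to the core in order, calling each once more. The resulting cores depend only on $Z$. So with high probability (T1)--(T6) hold for them as well.

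Let $y$ be the next vertex. If it is rich, anchor it as before. If it is poor, let $yq^*$ be its lightest pair to $C$, which has weight at most $\tau$. Collapse $y$ together with the $M$-path from the end of a link to $q^*$. This leaves $M$ unchanged, because the link is heavier than $\tau$. In both cases write $q^*$ for the anchor. By Corollary~\ref{cor:eat}, it suffices to remove each blocking edge $yq$ with $q\in C$.

Let $qw\in M$ be the lightest pair from $q$ to $C$. By (S1), at most $k^{1-\zeta/2}$ critical edges $yq$ arise in total. For each of them, the following hold with probability $1-O(t)$:
\begin{itemize}
\item $w$ is not an obstacle of $y$, and $X_{yw}>t$;
\item no light neighbour of $y$ in $C$ is adjacent to $q$ in $M$ or forms a critical pair with $q$.
\end{itemize}
As $2\alpha<\zeta/2$, we may assume that they hold for all these edges. There are then two ways to remove $yq$.

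First suppose $X_{yq}+X_{yq^*}\le\rho'$. The step on $\{q,y,q^*\}$ replaces $yq$ by the non-blocking edge $qq^*$, which we delete by collapsing an $M$-path.

Next suppose $X_{yq}+X_{qw}\le\rho'$. If $yw\in G$, we first delete it by treating $w$ like an ordinary child of $y$. Namely, let $q'\ne w$ be the vertex nearest to $q^*$ in its small cell with $X_{wq'}\le t$. The $M$-path from $q^*$ to $q'$ avoids $w$, since otherwise the vertex before $w$ would be a nearer choice. Collapse this path together with $\{y,w\}$, applying Lemma~\ref{lem:collapse} with $z=w$. This deletes $yw$ and preserves $M$ and $yq^*$. If $wq'\notin M$, delete it by collapsing an $M$-path. Now the step on $\{y,q,w\}$ replaces $yq$ by the non-blocking edge $yw$.

We show that with high probability one of the two ways always applies. Put $s=x/n+Z_{yq}/2=\tO(1/n)$, which equals $\rho-X_{yq}$ when $yq$ is blocking. Call a critical edge $yq$ \emph{tight} if at most $r$ pairs from $\{y,q\}$ to $C\setminus\{q\}$ have weight at most $s$. Suppose $yq$ is not tight and $X_{qw}>s$. Then $s<\tau$, and $y$ has more than $r$ pairs of weight at most $s$ to $C$. By (T3), $X_{yq^*}\le s$. So only tight edges can cause a problem.

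Since $|C|\ge n-n^{1-\zeta/2}$, given $Z$ a critical edge is tight with probability
\[
\PP\big(\mathrm{Bin}(2|C|-2,s)\le r\big)=\tO(e^{-2x}).
\]
The expected number of tight edges is therefore $\tO(m\kappa e^{-2x})=\tO(1)$. Condition on $yq$ being tight. This preserves exchangeability of the labels other than $q$. So with probability $1-\tO(k^{-\beta})$, the obstacles of $y$ lie in distinct large cells, and $yq^*$ is the lightest pair from $y$ to $C$. The pairs from $\{y,q\}$ to $[n]\setminus(C\cup\{y\})$ are independent of tightness, so with probability $1-\tO(k^{-\zeta/2})$ none of them is light. When both events occur,
\[
X_{yq}+\min\{X_{yq^*},X_{qw}\}=X_{yq}+\mu_{yq}\le\Lambda_n .
\]
A union bound over the tight edges completes the proof. \qed

\section{MST sequences for very dense graphs}\label{sec:dense}

A \emph{nucleus} of a graph $H^-\subset H$ is a set $W$ of at least $n^{0.98}$ vertices, any two of which have at least $n^{0.97}$ common neighbours in $H^-$. We find nuclei by dependent random choice. By \cite[Lemma 2.1]{FS}, if a graph on $n$ vertices has average degree $d$, and $d^sn^{1-s}-\binom n2(b/n)^s\ge a$ for positive integers $a,b,s$, then it has $a$ vertices of which any two have at least $b$ common neighbours. Taking $s=100$ gives the following.

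\begin{fact}\label{fact:drc}
For large $n$, every graph on $[n]$ with at least $n^{2-2\eta}$ edges has a nucleus with at least $2n^{0.98}$ vertices.
\end{fact}

Put $\lambda=n^{-0.45}$. A pair is \emph{thin} if its weight is at most $\lambda$, \emph{heavy} if its weight exceeds $1-2\lambda$, and \emph{plain} otherwise. For a heavy pair $uv$, a vertex $w$ is a \emph{$\rho$-helper at $u$} if $X_{uw}\le\min\{\lambda,\rho-X_{uv}\}$ and $vw$ is plain.

Fix a nucleus $W$ and an ordering of $[n]$. Say that $v_j$, with parent $u$, is \emph{accessible} if $uv_j$ is not heavy or has a $\rho$-helper at $u$ in $W\cup U_{j-1}$. Let $F_k'$ be the event that some new vertex of stage $k$ is not accessible. Given $Z$ and $X_{uv_j}$, each candidate $w$ independently satisfies $Y_{uw}\le\min\{\lambda,\rho-X_{uv_j}\}$ and $\lambda<Y_{v_jw}\le1/2$ with probability at least $0.4\min\{\lambda,\rho-X_{uv_j}\}$. There are at least $\max\{k,|W|\}-2$ candidates, so
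\begin{equation}\label{eq:F'}
\PP(F'_k)\le\sigma_k+ne^{-\sqrt n}.
\end{equation}

\begin{prop}\label{prop:dense}
Fix $H^-\subset H$ with a nucleus $W$, and let $\rho=1+x/n$ with $x$ admissible. With high probability, the following holds for every ordering of $[n]$, every $N$, and every graph $G$ obtained from $H$ by steps inside $U_N$. Suppose that
\begin{itemize}
\item[(i)] each vertex of $W$ has lost at most $n^{0.01}$ edges of $H^-$;
\item[(ii)] all heavy edges of $G$ belong to $H$;
\item[(iii)] each vertex of $U_N$ is joined to $W$ by a path of non-heavy edges of $G$; and
\item[(iv)] $v_j$ is accessible for all $j>N$.
\end{itemize}
Then $\cost(\rK_n,G)\le\max\{\rho,\Lambda_n\}$.
\end{prop}

\begin{proof}
Let $\Omega$ be the set of vertices with at least $n^{0.94}$ $H^-$-neighbours in $W$. The $H^-$-degrees of the vertices of $W$ sum to at least $n^{1.95}$, so $|\Omega|\ge n^{0.94}$. By Chernoff bounds, the following hold with high probability.
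\begin{itemize}
\item[(D1)] Every vertex lies in at most $4n^{0.55}$ pairs which are not plain, and has at least $|\Omega|/20$ pairs of weight at most $0.1$ to $\Omega$.
\item[(D2)] For distinct $a,b,z$, there is $h\in W$ with $ah$ and $bh$ thin and $1/2<X_{zh}<3/4$. If $a,b\in W$, at least $n^{0.05}$ of their common $H^-$-neighbours $h$ satisfy these weight conditions.
\item[(D3)] For distinct $q,u,y$ with $q\in\Omega$, at least $n^{0.93}$ $H^-$-neighbours $a\in W$ of $q$ satisfy $0.2<X_{ay}<X_{au}<X_{aq}<0.5$.
\end{itemize}

Call a vertex \emph{active} if $G$ contains all its thin pairs to $W$. Until the last paragraph of the proof we delete no thin edge and create no heavy edge. We delete $O(1)$ edges for each vertex and each non-plain pair, so $O(n^{1.55})$ edges in all. Hence at any time all but $O(n^{0.65})$ vertices of $\Omega$ are \emph{fresh}, meaning that they have lost at most $n^{0.9}$ of their $H^-$-edges to $W$.

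\medskip\noindent\emph{Transfers.}
Let $a,b$ be both in $W$ or both active, with $ab$ plain. Suppose that $za\in G$ is plain and $X_{zb}<\min\{X_{za},1/2\}$. If $zb$ is absent, we can insert it as follows. By (D2) and (i), there is $h$ such that $ah$ and $bh$ are thin edges of $G$ and $1/2<X_{zh}<3/4$. Delete $ab$, if present, by the step on $\{a,h,b\}$. Then take the step on $\{z,h,b\}$ if $zh\in G$, and on $\{z,a,h,b\}$ if not. These steps have weight at most $1$. We denote this operation by $za\to zb$.

\medskip\noindent\emph{Activation.}
First take each fresh $q\in\Omega$ in turn. For each thin pair $qw$ with $w\in W$, use (D1) to choose a plain edge $qa\in G$ with $a\in W$ and $aw$ plain, and perform $qa\to qw$. This activates all but $O(n^{0.65})$ vertices of $\Omega$.

Next let $y$ have a non-heavy edge to an active vertex $u$. We may assume $X_{yu}\le0.1$. Indeed, otherwise (D1) gives an active $q\in\Omega$ with $X_{yq}\le0.1$ and $uq$ plain, and we perform $yu\to yq$. Now let $yw$ be thin, with $w\in W$. Choose a fresh active $q\in\Omega\setminus\{u,y\}$ with $qu$ plain. Choose $a$ as in (D3) with $aq\in G$ and $aw$ plain. If $ay\notin G$, insert it by $aq\to au$ followed by the step on $\{a,u,y\}$. Then perform $ya\to yw$. Doing this for every $w$ activates $y$.

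By (D2) and (i), $W$ is connected by thin edges of $G$. So we can activate every vertex joined to $W$ by non-heavy edges, and we do so whenever this set grows.

We can also insert any thin pair $yw$ between active vertices. Choose a fresh active $q\in\Omega$ with $qy$ plain. By (D3) there is $a\in W$ with $aq\in G$, $0.2<X_{ay}<X_{aq}<0.5$ and $aw$ plain. Perform $aq\to ay$ and then $ya\to yw$.

\medskip\noindent\emph{Heavy edges.}
Let $uv\in G$ be heavy, with a $\rho'$-helper $w$ at $u$, where $u$ and $w$ are active. Insert $uw$. If $vw\in G$, then $v$ is active, and we delete $vw$ by a step on $\{v,h,w\}$ with $h$ from (D2). The step on $\{u,v,w\}$ now has weight at most $\rho'$ and replaces $uv$ by the plain edge $vw$. By (iii) and (iv), applying this with $\rho'=\rho$ along the ordering activates every vertex.

Now let $\rho'=\max\{\rho,\Lambda_n\}$. We claim that with high probability every heavy edge $e$ of $H$ has a $\rho'$-helper at one of its ends. We may assume that $\mu_e\le n^{-1}\log^2n$ for all $e$. Suppose $e$ has no such helper, and let the pair attaining $\mu_e$ join one end of $e$ to $w$. Then the pair from the other end to $w$ is not plain, and none of the other $n-3$ vertices is a $\rho$-helper at either end. A vertex cannot be a helper at both ends. Summing over $e$ and $w$ bounds the failure probability by
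\[
6m\lambda\log^2n\int_0^{2\lambda}\Big(1-2(1-3\lambda)\min\Big\{\lambda,\frac xn+s\Big\}\Big)^{n-3}ds
=O\Big(\lambda\log^2n\cdot\frac mne^{-2x}\Big)+o(1)=o(1).
\]

So we can remove all heavy edges. Next insert all thin pairs, and then delete every plain edge using (D2). With high probability the remaining graph contains $M([n])$. As in \cite[Lemma 2.9]{ABC}, repeatedly choose an extra edge whose ends are closest in $M([n])$, and take the step on the cycle it closes. By (A), these steps have weight $o(1)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

We use the standard fact that a tree with at least $s$ edges splits into edge-disjoint subtrees with between $s$ and $3s$ edges each. The next lemma supplies the orderings required by Proposition~\ref{prop:sparse}.

\begin{lemma}\label{lem:order}
There is an absolute constant $j_0$ such that the following holds for fixed $c>0$ and large $n$. Let $H[V]$ be connected with at most $n^{2-\eta}$ edges. Let $R'$ be a subtree of a breadth-first search tree of $H[V]$, containing the root and at least $cn$ vertices. Then any path from the root in $R'$ extends to an ordering of $R'$ in which $H[U_j]$ has at most $j^{2-\zeta}$ edges for all $j\ge j_0$.
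\end{lemma}

\begin{proof}
The bound is automatic for $j\ge n^{1-\eta/4}$. Below that size we proceed in rounds. Suppose $j$ vertices have been listed, and put $s=\lceil\sqrt j\rceil$. Split $R'$ as above, and remove the top vertex of each subtree. This gives at least $cn/(4s)$ disjoint \emph{blocks}, each with between $s$ and $3s$ vertices.

Let $B^\circ$ be the union of the blocks chosen in earlier rounds, and let $\deg$ denote the sum of degrees in $H[V]$. By Markov's inequality there is a block $B$ such that
\begin{itemize}
\item at most $s/2$ of its vertices are already listed;
\item $\deg B=O_c(sn^{1-\eta})$; and
\item it sends $O_c((s/n)\deg B^\circ)$ edges to $B^\circ$.
\end{itemize}
Append the unlisted vertices of the path from the root to the top vertex above $B$, and then those of $B$, parents first.

Each round adds at least $s/2$ vertices. So $\deg B^\circ=O_c(jn^{1-\eta})$, and $B$ sends at most $sjn^{-\eta/2}$ edges to $B^\circ$. Also, any prefix $U_j$ meets $O(\sqrt j)$ rounds, whose values of $s$ sum to $O(j)$. Paths from the root are geodesics of $H[V]$, so each vertex has at most three neighbours on each of them. Thus $H[U_j]$ has $O(j^{3/2})$ edges meeting these paths, $O(j^{3/2})$ edges inside blocks, and $O(j^2n^{-\eta/2})$ edges between blocks.
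\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\rho=1+x/n$. We choose large constants $A$, $k_1$, $\ell$ and $x_*$, in this order, with $k_1$ of the form $k_03^h$. Put $\theta=e^{-6A}/2$. Splitting a spanning tree of $H$ gives sets $V_1,\dots,V_\ell$ of size at least $n/(4\ell)$, which induce connected graphs and pairwise share at most one vertex. On each $V=V_i$ we run a trial which depends only on the variables inside $V$. The trials are therefore independent.

\medskip\noindent\emph{Three types.}
We first make the following deterministic choices.
\begin{itemize}
\item[I.] If $m\le n^{2-\eta}$, put $V^+=[n]$.
\item[II.] Suppose $m>n^{2-\eta}$ and $H[V]$ has fewer than $n^{2-2\eta}$ edges. Let $H^-$ be $H$ without the edges inside $V$, and take a nucleus $W_0$ of $H^-$ from Fact~\ref{fact:drc}. Let $V^+$ be $V$ together with a shortest $H$-path from $V$ to $W_0$, ending at $w_0$. Put $W=W_0\setminus\{w_0\}$.
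\item[III.] Otherwise let $H^-=H[V]$, and take a nucleus $W\subset V$ of $H^-$.
\end{itemize}
In types I and II, $H[V^+]$ has at most $n^{2-\eta}$ edges. Take a breadth-first search tree of $H[V]$, rooted in $W$ for type III, and let $D$ be its height. Extend it to a spanning tree $R$ of $H$, spanning $V^+$ first in type II.

If $D+1\ge k_1$, let $k_*$ be the largest number of the form $k_03^h$ not exceeding $D+1$. Fix a path from the root with $k_*$ vertices in the search tree, and note that it is induced in $H$. We call it the \emph{initial path}. If $D+1<k_1$, put $k_*=k_1$ and let the initial path be the root alone. In both cases $D\le3k_*$.

\medskip\noindent\emph{The trial.}
Put $a=A/k_*\le1/2$. From the search tree delete each edge which has $Z_e<a$ and is not on the initial path. Let $R'$ be the component of the root. Each vertex of $V$ lies in $R'$ with probability at least $(1-a)^{3k_*}\ge2\theta$. So $|R'|\ge\theta|V|$ with probability at least $\theta$.

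Order $R'$ beginning with the initial path, using Lemma~\ref{lem:order} in types I and II when $|R'|\ge\theta|V|$. Extend this to an ordering of $[n]$ which, in types I and II, lists $V^+$ first. Call stage $k$ \emph{early} if $2k\le\theta|V|$, and \emph{late} otherwise. The trial \emph{succeeds} if
\begin{itemize}
\item $|R'|\ge\theta|V|$;
\item $U_{k_*}$ is solved; and
\item no early $F_k$ occurs (types I and II), or no early $F'_k$ occurs (type III).
\end{itemize}

Condition on $R'$, with $|R'|\ge\theta|V|$. If $D+1<k_1$, condition further on $Z_e\ge1/2$ inside $U_{k_1}$, which has probability at least $2^{-k_1^2}$. The ordering is now deterministic, and the variables $Z_e$ inside the vertex set of $R'$ are independent and uniform on intervals $[a_e,1]$. By Proposition~\ref{prop:path} or (B), $U_{k_*}$ is solved with probability at least $1/500$. In an early stage the parent edges of new vertices have $Z_e\ge a$, so $\sigma_k\le12e^{-ka/6}$. By \eqref{eq:F} and \eqref{eq:F'}, some early stage fails with probability at most
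\[
\sum_{j\ge0}\Big((2^jk_1)^{-\beta/3}+12e^{-2^jA/6}\Big)+o(1),
\]
which is less than $1/1000$ for large $A$ and $k_1$. So each trial succeeds with probability at least $\theta2^{-k_1^2}/1000$. This bound does not depend on $\ell$. Choose $\ell$ so that some trial succeeds with probability at least $1-\gamma/2$.

\medskip\noindent\emph{Late stages.}
Here we do not condition. There are boundedly many late stages, and each has $k\ge\theta n/(8\ell)$. So \eqref{eq:F} and \eqref{eq:F'} apply, with $[n]$ as the deterministic set. Summing over all edges of $R$ gives
\[
\sigma_k\le\frac{6n}{k}e^{-kx/(3n)}.
\]
Choose $x_*$ so that, with probability at least $1-\gamma/2-o(1)$, no late $F_k$ or $F_k'$ occurs for any of the $\ell$ orderings. Here $F_k$ refers to the ordering of $V^+$ in types I and II, and $F'_k$ to the ordering of $[n]$ in types II and III.

Now discard the exceptional events of Propositions~\ref{prop:sparse}(b) and~\ref{prop:dense} for all $\ell$ sets, and consider a successful trial. In type I, Proposition~\ref{prop:sparse}(b) gives the required bound on the cost.

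In type II, apply Proposition~\ref{prop:sparse}(a) to $V^+$. No edge of $H^-$ meeting $W$ lies inside $V^+$, so none is lost. With high probability $w_0$ is joined to $W$ by two thin edges of $H$. By Fact~\ref{fact:steps}, Proposition~\ref{prop:dense} then applies with $N=|V^+|$.

In type III, replace $H[U_{k_*}]$ by $M(U_{k_*})$. This tree contains the root, which is in $W$, and no vertex loses more than $k_1$ edges. So Proposition~\ref{prop:dense} applies with $N=k_*$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} settles the order of the error term in \cite[Theorem 1.1]{ABC} for all starting graphs, and its law when the average degree diverges. We close with three questions that it leaves open.
\begin{itemize}
\item When $m_n=O(n)$ we prove tightness and non-degeneracy, but we do not identify the limit laws. We do not expect the cost to equal $\Lambda_n$ with high probability in general, because the lightest pair next to a bridge may itself cross the cut defined by that bridge. What is the limit law for the path?
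\item We have treated only uniform weights. For the more general densities of \cite[Theorem 4.1]{ABC}, how does the window depend on the behaviour of the density near the top of its support?
\item Our sequences are planned using global information. Does a search which chooses its steps at random succeed in the same window?
\end{itemize}

\appendix

\section{The law of $\Lambda_n$}\label{app:law}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
For admissible $x$, let $Q_x$ count the edges $e$ of $H$ with $X_e+\mu_e>1+x/n$. Then $\Lambda_n\le1+x/n$ exactly when $Q_x=0$. Each edge is counted with probability
\[
p=\int_0^{1-x/n}\Big(1-\frac xn-s\Big)^{2n-4}ds=(1+o(1))\frac{e^{-2x}}{2n}.
\]

Let $F$ be a set of $j$ edges of $H$, with $j$ fixed, spanning $v$ vertices and forming $c$ components. Suppose all its edges are counted. Then for each vertex $u$ of $F$, the $n-v$ pairs from $u$ to vertices outside $F$ have weight greater than $x/n+\max_{e\in F:u\in e}(1-X_e)$. This has probability at most
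\[
\EE\exp\Big(-(n-v)\sum_u\Big(\frac xn+\max_{e\in F:u\in e}(1-X_e)\Big)\Big)=O(e^{-vx}n^{-j}).
\]
If $F$ is a matching, the left-hand side is $(1+o(1))p^j$, while Harris's inequality shows that all its edges are counted with probability at least $p^j$. There are $O(m^cn^{v-2c})$ sets $F$ of a given shape, and $j\ge v-c$. So each shape contributes $O(e^{-(v-2c)x})$ to the $j$th factorial moment of $Q_x$.

Suppose $m/n\to\infty$, and take $2x=\log(m/2n)+y$. Then $x\to\infty$, so only matchings contribute in the limit. Since degrees are less than $n=o(m)$, there are $(1+o(1))m^j$ ordered matchings of size $j$. The factorial moments therefore tend to $e^{-jy}$. So $Q_x$ is asymptotically Poisson, and $\PP(Q_x=0)\to\exp(-e^{-y})$.

Suppose $m=O(n)$, and fix $x\ge0$. The bounds $\PP(Q_x>0)\le mp$ and $\PP(\Lambda_n\le1-x/n)\le(1-x/n)^{n-1}$ give tightness. Also $\EE Q_x\ge(n-1)p$ is bounded away from zero, and $\EE Q_x^2=O(1)$. Hence $\PP(Q_x>0)$ is bounded away from zero.
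\end{proof}

\end{document}
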